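\documentclass[twoside,11pt]{amsart}
\usepackage{amsmath,latexsym,amssymb,times}
\usepackage{amsthm}
\usepackage{enumitem}
\usepackage{parskip}
\usepackage{thmtools}
\usepackage{thm-restate}

\title{When Residual Intersections of Determinantal Ideals are Sums of Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\pd}{pd}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ua}{\underline{a}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
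\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Schur}{\mathbb{S}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\sH}{\mathsf{H}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{notation}[thm]{Notation}

\begin{document}

\begin{abstract}
Let $I$ be the ideal of maximal minors of a generic $m\times n$ matrix, and let $g$ be its height. For $m=2$ and $g\geq 3$ in characteristic zero, Tarasova proved that the $(g+1)$-residual intersections of $I$ are sums of links. We determine, for all $2\leq m<n$ and in every characteristic, the values of $s$ for which all $s$-residual intersections of $I$ are sums of links. The largest such value is $2g-2$ in characteristic zero, and $2g-1-\lfloor \frac{g}{p+2}\rfloor-\lfloor \frac{g+p}{p+2}\rfloor$ in characteristic $p$.
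\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

Let $I$ be a perfect ideal of height $g\geq 1$ in a local Cohen-Macaulay ring $(R,\fm)$. A \textit{link} of $I$ is an ideal $\fb:I$, where $\fb\subsetneq I$ is generated by a regular sequence of length $g$. Residual intersections, which go back to Artin and Nagata \cite{AN}, allow more than $g$ equations. For $s\geq g$, an \textit{$s$-residual intersection} of $I$ is an ideal $J=\fa:I$ of height at least $s$, where $\fa=(a_1,\dots,a_s)\subsetneq I$.

The mapping cone construction of Peskine and Szpiro \cite{PS} reads off the generators of a link from a resolution of $R/I$. For residual intersections there are explicit generators when $I$ is a complete intersection \cite{HU}, has height two \cite{H}, or is Gorenstein of height three \cite{KU}. Bou\c{c}a and Hassanzadeh \cite{BH} describe $J$ in terms of Koszul cycles when $s\leq g+1$ or when $I$ satisfies a sliding depth condition.

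Another approach is to reduce the problem to linkage. Let $L(\fa)$ be the sum of all the links $\fb:I$ with $\fb\subseteq \fa$. Then $L(\fa)\subseteq J$, and we say that $J$ is a \textit{sum of links} if equality holds. Kustin, Miller and Ulrich \cite{KMU} gave a criterion for this when $s=g+1$ and $R/I$ is Gorenstein. For certain ideals with at most $g+3$ generators, Tarasova \cite{T1} expressed $J$ in terms of links and a Fitting ideal.

The ideal of maximal minors of a generic $2\times n$ matrix, $n\geq 4$, is the basic example of a perfect ideal whose residual intersections need not be Cohen-Macaulay. In characteristic zero, Eisenbud, Huneke and Ulrich \cite{EHU} proved that its $s$-residual intersections are unmixed for $s\leq 2n-4$, and Eisenbud and Ulrich \cite{EU} went on to compute depths and other invariants of these ideals. The work closest to ours is \cite{T2}, where Tarasova proved, again in characteristic zero, that the $n$-residual intersections are sums of links. This is the case $s=g+1$.

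We find the exact range in which this description holds, for matrices of any size and over any field. Let $\kk$ be a field of characteristic $p\geq 0$ and let $X$ be a generic $m\times n$ matrix with $2\leq m<n$. Let $R$ be the localization of $\kk[X]$ at its homogeneous maximal ideal, and let $I=I_m(X)$, so that $g=n-m+1$. Set
\begin{equation}\label{sigma}
\sigma=\begin{cases}
2g-2 & \text{if } p=0,\\[2pt]
2g-1-\left\lfloor \dfrac{g}{p+2}\right\rfloor-\left\lfloor \dfrac{g+p}{p+2}\right\rfloor & \text{if } p>0.
\end{cases}
\end{equation}

\begin{restatable*}{thm}{mainResult}
\label{main result}%
Let $s\geq g$.
\begin{enumerate}[label=$($\arabic*$)$]
\item If $s\leq\sigma$, then every $s$-residual intersection $\fa:I$ is a sum of links. More precisely, $\fa$ has generators $a_1,\dots,a_s$ such that each $(a_{i_1},\dots,a_{i_g}):I$ with $i_1<\dots<i_g$ is a link and
\begin{equation*}
\fa:I=\sum_{1\leq i_1<\dots<i_g\leq s}(a_{i_1},\dots,a_{i_g}):I.
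\end{equation*}
\item The ideal $I$ has $(\sigma+1)$-residual intersections, and none of them is a sum of links.
\item If $s>\sigma$ and $I$ has an $s$-residual intersection, then it has one that is not a sum of links.
\end{enumerate}
\end{restatable*}

If $g\geq 3$, then $\sigma\geq g+1$ for every $p$, so the theorem of \cite{T2} holds in all characteristics and for all $m$. For larger $s$ the characteristic matters. We have $\sigma=2g-2$ exactly when $p=0$ or $p\geq g-1$, while $\sigma=\lfloor(3g-1)/2\rfloor$ when $p=2$. For instance, the $6$-residual intersections for a $2\times 5$ matrix are always sums of links if $p\neq 2$, and never if $p=2$. For $s\leq\sigma$ we also obtain explicit generators (Corollary \ref{explicit}), and we extend part (1) to matrices that are not generic (Theorem \ref{nongeneric}). We do not compute the additional generators that appear for $s>\sigma$.

Section \ref{Sec Links} collects what we need about links. In Section \ref{Sec Sums} we show, for a perfect ideal that is a complete intersection in low codimension, that the vanishing of the modules $\Ext_R^{g+t}(R/I^{t+1},R)$ forces residual intersections to be sums of links (Theorem \ref{criterion}), and we prove a partial converse (Theorem \ref{obstruction}). The use of such Ext modules to study residual intersections is due to Chardin, Eisenbud and Ulrich \cite{CEU}, who imposed the vanishing of $\Ext_R^{g+t}(R/I^{t},R)$ to obtain Serre's condition $S_2$.

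In Section \ref{Sec Powers} we study these modules for maximal minors. In characteristic zero they were computed by Raicu, Weyman and Witt \cite{RWW}, by applying Bott's theorem on a Grassmannian. We use the same geometry. Bott's theorem fails in positive characteristic, and we replace it by a reduction to the cohomology of the additive group, which is the source of the formula for $\sigma$. Theorem \ref{main result} is then proved in Section \ref{Sec Main}.

\section{Links}\label{Sec Links}

In this section we describe $L(\fa)$ by a finite set of generators, and we make these generators explicit for maximal minors. Let $(R,\fm)$ be a local Cohen-Macaulay ring, let $I$ be a perfect ideal of height $g\geq 1$, and let $F$ be a free resolution of $R/I$ of length $g$ with $F_0=R$.

\begin{notation}\label{Lambda}
Let $\ua=a_1,\dots,a_s$ be elements of $I$ with $s\geq g$, and let $\fa=(\ua)$. The letter $T$ always denotes a subset of $\{1,\dots,s\}$ with $g$ elements. We write $\ua_T$ for the corresponding subsequence, $\fa_T$ for the ideal it generates, and $e_T$ for the corresponding basis element of the Koszul complex $K(\ua)$. Choose a morphism of complexes $u:K(\ua)\to F$ that is the identity in degree $0$, and set
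\begin{equation*}
\Lambda(\ua)=\fa+I_1(u_g).
\end{equation*}
We say that $\ua$ is in \emph{general position} if every $\ua_T$ is a regular sequence.
\end{notation}

For a bounded complex $C$ we write $\Ext^i(C,R)$ for the $i$th cohomology of $\mathbf{R}\Hom_R(C,R)$. The augmentation $K(\ua_T)\to R/I$ induces a map
\begin{equation*}
\theta_T:\Ext^g(R/I,R)\longrightarrow \Ext^g(K(\ua_T),R)=R/\fa_T.
\end{equation*}
This map is computed by dualizing the restriction of $u$ to $K(\ua_T)$, so its image is generated by the coordinates of $u_g(e_T)$. In particular, $\Lambda(\ua)$ does not depend on $u$. If $\ua_T$ is a regular sequence, then $\theta_T$ is the usual isomorphism of $\Ext^g(R/I,R)$ onto $(\fa_T:I)/\fa_T$. This is the mapping cone description of a link.

\begin{lem}\label{inclusions}
We have $L(\fa)\subseteq\Lambda(\ua)\subseteq\sum_T(\fa_T:I)\subseteq\fa:I$. If $\fa\neq I$ and $\ua$ is in general position, then the first two inclusions are equalities.
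\end{lem}

\begin{proof}
Let $\underline{b}$ be a regular sequence of length $g$ in $\fa$. Writing its elements in terms of $\ua$ gives a morphism $K(\underline{b})\to K(\ua)$. If we compose it with $u$, the mapping cone description shows that $(\underline{b}):I\subseteq \fa+I_1(u_g)$. This is the first inclusion. The second holds because $I$ annihilates the image of $\theta_T$, and the third is clear. If $\fa\neq I$ and $\ua$ is in general position, then each $\fa_T:I$ is one of the summands of $L(\fa)$.
\end{proof}

\begin{lem}\label{general position}
If $\fa:I$ is an $s$-residual intersection, then $\fa$ is generated by $s$ elements in general position.
\end{lem}

\begin{proof}
Since $I(\fa:I)\subseteq\fa$, the ideals $\fa$ and $\fm\fa$ have height $g$. Suppose that any $g$ or fewer of $a_1,\dots,a_{j-1}$ form a regular sequence. The associated primes of the ideals generated by fewer than $g$ of these elements have height less than $g$, so they do not contain $\fm\fa$. By prime avoidance \cite[Theorem 124]{Ka}, we can replace $a_j$ by an element of $a_j+\fm\fa$ that lies in none of them. After $s$ steps the sequence is in general position, and it generates $\fa$ by Nakayama's lemma.
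\end{proof}

Together, the two lemmas show that $\fa:I$ is a sum of links if $\fa:I=\Lambda(\ua)$ for every sequence of $s$ generators of $\fa$, and that it is not a sum of links if $\fa:I\neq\Lambda(\ua)$ for one such sequence.

Now suppose that $I=I_m(A)$ for an $m\times n$ matrix $A$ with rows $\mathbf{x}_1,\dots,\mathbf{x}_m$, where $2\leq m<n$ and $g=n-m+1$. We take $F$ to be the Eagon-Northcott complex \cite[Section 2.C]{BV}, whose last module has rank $\binom{n-1}{m-1}$.

\begin{notation}\label{fT}
Write $a_j=B_j(\mathbf{x}_1,\dots,\mathbf{x}_m)$, where $B_j$ is an alternating $m$-linear form on $R^n$. Let $\tau_1,\dots,\tau_{m-1}$ be indeterminates and let $\mathbf{v}_i=\mathbf{x}_i+\tau_i\mathbf{x}_m$. Define $f_T\in R[\tau]$ by the universal identity
\begin{equation}\label{def fT}
\det\big(B_j(\mathbf{v}_1,\dots,\mathbf{v}_{m-1},\mathbf{w}_i)\big)_{j\in T,\;1\leq i\leq g}
=f_T\cdot\det(\mathbf{v}_1,\dots,\mathbf{v}_{m-1},\mathbf{w}_1,\dots,\mathbf{w}_g),
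\end{equation}
in which $\mathbf{w}_1,\dots,\mathbf{w}_g$ are arbitrary vectors.
\end{notation}

To see that $f_T$ exists, let the entries of $A$ and the coefficients of the $B_j$ be indeterminates. Both determinants in \eqref{def fT} are alternating $g$-linear forms in the $\mathbf{w}_i$ that vanish when some $\mathbf{w}_i$ is in the span of $\mathbf{v}_1,\dots,\mathbf{v}_{m-1}$. They are therefore proportional over the field of fractions. The ratio is a polynomial because the maximal minors of the matrix with rows $\mathbf{v}_1,\dots,\mathbf{v}_{m-1}$ have no common factor. In general we define $f_T$ by specializing this polynomial.

\begin{lem}\label{generators of link}
If $R$ contains a field whose characteristic is zero or at least $g$, then $\Lambda(\ua)$ is generated by $\ua$ and the coefficients of the polynomials $f_T$.
\end{lem}

\begin{proof}
The formation of $F$, $u$ and $f_T$ is compatible with specialization. So it suffices to show that the coefficients of $f_T$ generate $(\fa_T:I)/\fa_T$ over the polynomial ring $S$ in the entries of $A$ and the coefficients of the $B_j$, $j\in T$. There $\ua_T$ is a regular sequence, and we may assume that the ground field is algebraically closed.

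Take $\mathbf{w}_1=\mathbf{x}_m$ in \eqref{def fT} and let the other $\mathbf{w}_i$ be standard basis vectors. Since $B_j(\mathbf{v}_1,\dots,\mathbf{v}_{m-1},\mathbf{x}_m)=a_j$, we get $f_TI\subseteq\fa_TS[\tau]$. Thus the coefficients of $f_T$ lie in $\fa_T:I$. They have degree $(m-1)(g-1)=mg-n$ in $A$ and degree $g$ in the $B_j$. The Eagon-Northcott complex shows that $(\fa_T:I)/\fa_T\cong\Ext^g(S/I,S)$ is generated by its component of this bidegree. It also shows that, under the action of $\mathrm{SL}_m$ by row operations, this component is the $(g-1)$st symmetric power of the standard representation or of its dual. Our assumption on the characteristic makes it irreducible.

Up to a nonzero scalar, the value of $f_T$ at a point $\tau$ depends only on the hyperplane spanned by $\mathbf{v}_1,\dots,\mathbf{v}_{m-1}$ in the row space of $A$. These hyperplanes are dense among all hyperplanes, so the span of the coefficients of $f_T$ is stable under $\mathrm{SL}_m$. Finally, the constant term of $f_T$ is not in $\fa_T$, because it is nonzero and does not involve $\mathbf{x}_m$. Hence the coefficients span the whole component.
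\end{proof}

For example, if $m=2$ and $a_j=x_jy_{j+1}-x_{j+1}y_j$ for $1\leq j\leq n-1$, then $f_T=\prod_{i=2}^{n-1}(x_i+\tau y_i)$. Modulo $\fa$, its coefficients are scalar multiples of the monomial generators found in \cite[Section 2]{T2}.

\section{Sums of Links}\label{Sec Sums}

We now compare a residual intersection with $\Lambda(\ua)$. As before, $I$ is a perfect ideal of height $g\geq1$ in a local Cohen-Macaulay ring $R$. Throughout this section, $J=\fa:I$ is an $s$-residual intersection, $\ua=a_1,\dots,a_s$ generates $\fa$, and $d=s-g$. We also assume that
\begin{equation}\label{CI}
I_\fp \text{ is generated by $g$ elements for every prime } \fp\supseteq I \text{ with } \height\fp<s.
\end{equation}

If $C$ is a complex, then $C_{\leq k}$ denotes the subcomplex formed by its terms of homological degree at most $k$, and $C_{\geq k}=C/C_{\leq k-1}$. The shift $C[k]$ has $C[k]_j=C_{j-k}$. Filtering a bounded complex by the $C_{\leq k}$ shows that
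\begin{equation}\label{filter}
\text{if }\Ext^{i-j}(C_j,R)=0\text{ for all }j,\text{ then }\Ext^i(C,R)=0.
\end{equation}

\begin{notation}\label{U and Q}
Let $K=K(\ua)$, and set $I^t=R$ for $t\leq0$. For an integer $e\geq 0$, let $U^e=U^e(\ua)$ be the subcomplex of $K$ with $U^e_j=I^{e-j}K_j$, and let $Q^e=K/U^e$. We abbreviate $U=U^{d+1}$ and $Q=Q^{d+1}$.
\end{notation}

Thus $Q$ is concentrated in degrees $0,\dots,d$, and $Q_j$ is a direct sum of copies of $R/I^{d+1-j}$.

\begin{lem}\label{Ext of U}
We have $\Ext^{s-1}(U,R)=0$ and $J\cdot\Ext^s(U,R)=0$.
\end{lem}

\begin{proof}
First suppose that $I$ is generated by a regular sequence $\underline{f}$. Then $U^1(\underline{f})$ is the kernel of the augmentation $K(\underline{f})\to R/I$, so it is exact. For $e\geq1$, the complex $U^e(\underline{f})/U^{e+1}(\underline{f})$ is the strand of degree $e$ of the Koszul complex on the variables of the polynomial ring $\operatorname{gr}_I(R)$, so it is exact as well. By induction, $U^e(\underline{f})$ is exact for all $e\geq 1$.

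In general, let $\fp$ be a prime of height less than $s$. Then $\fa_\fp=I_\fp$. If $I_\fp=R_\fp$, then $U_\fp=K_\fp$ is exact. Otherwise, by \eqref{CI}, a change of basis in $(K_1)_\fp$ turns $\ua$ into $\underline{f},0,\dots,0$, where $\underline{f}$ is a regular sequence of length $g$ generating $I_\fp$. Then $U_\fp$ is a direct sum of complexes $U^{d+1-k}(\underline{f})[k]$ with $0\leq k\leq d$, and again it is exact.

Since $R$ is Cohen-Macaulay, it follows that $\Ext^i(H_j(U),R)=0$ for all $j$ and all $i<s$. The spectral sequence $\Ext^i(H_j(U),R)\Rightarrow\Ext^{i+j}(U,R)$ now gives
\begin{equation*}
\Ext^{s-1}(U,R)=0\quad\text{and}\quad\Ext^s(U,R)\cong\Ext^s(H_0(U),R).
\end{equation*}
The module $H_0(U)=I^{d+1}/\fa I^d$ is annihilated by $J$, which completes the proof.
\end{proof}

\begin{lem}\label{Ext of Q}
The natural map $\Ext^s(Q,R)\to\Ext^s(K,R)=R/\fa$ is injective, and its image contains $J/\fa$. The image of the composition
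\begin{equation*}
\Ext^g(Q_d,R)=\Ext^s(Q_{\geq d},R)\longrightarrow\Ext^s(Q,R)\longrightarrow R/\fa
\end{equation*}
is $\Lambda(\ua)/\fa$.
\end{lem}

\begin{proof}
The first sentence follows from Lemma \ref{Ext of U} and the exact sequence
\begin{equation*}
\Ext^{s-1}(U,R)\to\Ext^s(Q,R)\to R/\fa\to\Ext^s(U,R).
\end{equation*}
For the second, note that $Q_d=K_d/IK_d$ has one summand $R/I$ for each $T$, generated by the basis element indexed by the complement $T'$ of $T$. Write $K=K(\ua_T)\otimes K(\ua_{T'})$ and project the second factor onto its top term. Up to sign, the $T$-component of $K\to Q_d[d]$ is the resulting composition
\begin{equation*}
K\to K(\ua_T)[d]\to (R/I)[d].
\end{equation*}
Applying $\Ext^s(-,R)$, we obtain $\theta_T$ followed by the surjection $R/\fa_T\to R/\fa$. The images of these maps add up to $\Lambda(\ua)/\fa$.
\end{proof}

From now on we regard $\Ext^s(Q,R)$ as a submodule of $R/\fa$.

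\begin{thm}\label{criterion}
If $\Ext^{g+t}(R/I^{t+1},R)=0$ for $1\leq t\leq d$, then $J=\Lambda(\ua)$. In particular, $J$ is a sum of links.
\end{thm}

\begin{proof}
For $0\leq j<d$, the module $\Ext^{s-j}(Q_j,R)$ is a direct sum of copies of $\Ext^{g+t}(R/I^{t+1},R)$ with $t=d-j$. So $\Ext^s(Q_{\leq d-1},R)=0$ by \eqref{filter}, and $\Ext^s(Q_{\geq d},R)\to\Ext^s(Q,R)$ is surjective. Lemma \ref{Ext of Q} gives $J\subseteq\Lambda(\ua)$, and Lemma \ref{inclusions} gives the opposite inclusion.
\end{proof}

For the converse, let $d\geq 1$. Multiplication by an element $f\in I$ defines a map $R/I^d\to R/I^{d+1}$, and hence a map
\begin{equation*}
f^*:\Ext^s(R/I^{d+1},R)\to\Ext^s(R/I^d,R).
\end{equation*}

\begin{thm}\label{obstruction}
Let $d\geq1$, and suppose that $\Ext^{g+t}(R/I^t,R)=0$ for $1\leq t\leq d-1$. If there is a nonzero $\xi\in\Ext^s(R/I^{d+1},R)$ with $f^*\xi=0$ for all $f\in I$, then $J\neq\Lambda(\ua)$. In particular, $J$ is not a sum of links.
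\end{thm}

\begin{proof}
We first extend $\xi$ from $Q_0=R/I^{d+1}$ to $Q$. In the exact sequence
\begin{equation*}
\Ext^s(Q_{\leq1},R)\to\Ext^s(Q_0,R)\to\Ext^s(Q_1,R),
\end{equation*}
the components of the second map are $\pm a_i^*$. So $\xi$ extends to $Q_{\leq 1}$. For $2\leq j\leq d$, the module $\Ext^{s+1-j}(Q_j,R)$ is a direct sum of copies of $\Ext^{g+t}(R/I^t,R)$ with $t=d+1-j$. Hence $\Ext^{s+1}(Q_{\geq2},R)=0$ by \eqref{filter}, and $\xi$ is the restriction of some $\eta\in\Ext^s(Q,R)$.

Next we show that $I\eta=0$. Let $f\in I$. Multiplication by $f$ on $Q$ factors as
\begin{equation*}
Q=Q^{d+1}\longrightarrow Q^d\xrightarrow{\ \cdot f\ }Q^{d+1},
\end{equation*}
so it is enough to show that the pullback $\eta'\in\Ext^s(Q^d,R)$ of $\eta$ under the second map is zero. The restriction of $\eta'$ to $Q^d_0=R/I^d$ is $f^*\xi=0$. For $1\leq j\leq d-1$, the module $\Ext^{s-j}(Q^d_j,R)$ is a direct sum of copies of $\Ext^{g+t}(R/I^t,R)$ with $t=d-j$. Hence $\Ext^s(Q^d_{\geq1},R)=0$, and restriction to $Q^d_0$ is injective. Thus $\eta'=0$.

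We have shown that $\eta\in J/\fa$. By Lemma \ref{Ext of Q}, every element of $\Lambda(\ua)/\fa$ comes from $\Ext^s(Q_{\geq d},R)$, and so restricts to zero on $Q_0$. Since $\eta$ restricts to $\xi\neq0$, it is not in $\Lambda(\ua)/\fa$.
\end{proof}

When $d=1$ the maps $f^*$ vanish, because $I$ is perfect. The two theorems then say that $J$ is a sum of links if and only if $\Ext^{g+1}(R/I^2,R)=0$. If $R$ and $R/I$ are Gorenstein, this is the criterion of \cite[Corollary 2.18]{KMU}.

\section{Powers of Determinantal Ideals}\label{Sec Powers}

In this section we verify the hypotheses of Theorems \ref{criterion} and \ref{obstruction} for maximal minors. Let $\kk$ be a field of characteristic $p\geq0$, and let $X$ be a generic $m\times n$ matrix with $2\leq m<n$. Set $P=\kk[X]$, $I=I_m(X)\subseteq P$ and $g=n-m+1$.

\begin{notation}\label{epsilon}
For an integer $d\geq0$, set $\epsilon(d)=\lfloor d/p\rfloor+\lceil d/p\rceil$ if $p>0$, and $\epsilon(d)=\min\{d,1\}$ if $p=0$.
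\end{notation}

If $p>0$, then $\epsilon(kp)=2k$, and $\epsilon(d)=2k+1$ for $kp<d<kp+p$. In every characteristic, $\epsilon$ is nondecreasing and increases by at most one at each step.

\begin{lem}\label{numerics}
The largest $d$ with $d+\epsilon(d)<g$ is $\sigma-g$, where $\sigma$ is as in \eqref{sigma}. Moreover, $g\leq\sigma\leq 2g-2$.
\end{lem}

\begin{proof}
The first claim is clear for $p=0$. For $p>0$, write $g=k(p+2)+r$ with $0\leq r\leq p+1$. At $d=kp,kp+1,\dots,kp+p-1$, the increasing function $d+\epsilon(d)-k(p+2)$ takes the values $0,2,3,\dots,p$, and at $d=kp+p$ it equals $p+2$. So the largest $d$ is $kp+r-1$ if $r\leq1$, and $kp+r-2$ if $r\geq2$. In both cases it equals $\sigma-g$. The second claim holds because $d=0$ satisfies the inequality and $d=g-1$ does not.
\end{proof}

\subsection{Projective Space}

Let $\sH^i_w$ be the part of weight $w$ in the Hochschild cohomology $H^i(\mathbf{G}_a,\kk)$ of the additive group, where the weight of a cochain is its degree as a polynomial. This cohomology is described in \cite[I.4.20--4.27]{Ja}. If $p=0$, it has a basis consisting of $1$ and a class $y_0\in\sH^1_1$. If $p>0$, there are classes
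\begin{equation*}
y_j\in\sH^1_{p^j}\quad(j\geq0),\qquad z_j\in\sH^2_{p^j}\quad(j\geq1),
\end{equation*}
and the monomials in these classes that are square free in the $y_j$ form a basis. (For $p=2$ one takes $z_j=y_{j-1}^2$.)

\begin{lem}\label{additive group}
The following hold.
\begin{enumerate}[label=$($\alph*$)$]
\item If $i>\epsilon(w)$, then $\sH^i_w=0$.
\item Let $d$ and $i$ be positive integers with $\epsilon(d-1)\leq i\leq\epsilon(d)$. There is an integer $d_0$ with $1\leq d_0\leq d$ such that $\sH^i_{d_0}\neq0$ and $\sH^{i+1}_w=0$ for $d_0<w\leq d$.
\end{enumerate}
\end{lem}

\begin{proof}
For $p=0$ both parts are clear, with $d_0=1$. Let $p>0$. Each generator other than $y_0$ has cohomological degree at most $2$ and weight a positive multiple of $p$. Also, $y_0$ occurs at most once in a basis element. This proves (a).

For (b), first suppose that $i=\epsilon(d)$. Take the class $z_1^k$ if $d=kp$, and the class $y_0z_1^k$ if $kp<d<kp+p$. It has cohomological degree $i$, and by (a) its weight $d_0$ has the required properties. Otherwise $i=\epsilon(d-1)=\epsilon(d)-1$. Then for some $k\geq1$, either $d=kp$ and $i=2k-1$, or $d=kp+1$ and $i=2k$. The class $y_1z_1^{k-1}$, respectively $y_0y_1z_1^{k-1}$, shows that we can take $d_0=d$.
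\end{proof}

The groups in part (b) of the next lemma are the cohomology of symmetric powers of the cotangent bundle. They were computed by Raicu and VandeBogert \cite{RV} by a different method, and $\epsilon$ extends their $p$-index.

\begin{lem}\label{projective space}
Let $0\to\cR\to W\otimes\cO\to\cO(1)\to0$ be the tautological sequence on $\PP^g$, where $\dim W=g+1$. Let $d\geq0$ and $e\geq-g$.
\begin{enumerate}[label=$($\alph*$)$]
\item If $i>\epsilon(d)$, then $H^i(\PP^g,(\Sym^d\cR)(e))=0$.
\item If $e=-d$, then $H^i(\PP^g,(\Sym^d\cR)(e))\cong\sH^i_d$ for all $i$.
\item If $e<-d$, then $H^i(\PP^g,(\Sym^d\cR)(e))=0$ for all $i$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal{H}=\Sym(\cO(1))$, regarded as a sheaf of Hopf algebras in which the sections of $\cO(1)$ are primitive. The surjection $W\otimes\cO\to\cO(1)$, $v\mapsto\overline{v}$, makes $\mathcal{A}=\Sym(W\otimes\cO)$ a comodule algebra, by $v\mapsto v\otimes1+1\otimes\overline{v}$. Locally the tautological sequence splits, and $\mathcal{A}\cong\Sym(\cR)\otimes\mathcal{H}$ as a comodule. So the Hochschild complex
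\begin{equation*}
\mathcal{A}\to\mathcal{A}\otimes\mathcal{H}\to\mathcal{A}\otimes\mathcal{H}\otimes\mathcal{H}\to\cdots
\end{equation*}
is a resolution of $\Sym(\cR)$.

Take its part of total degree $d$, twist by $\cO(e)$, and filter by the sum $w$ of the degrees in the factors $\mathcal{H}$. The differential does not decrease $w$. For $0\leq w\leq d$, the corresponding quotient of the filtration is $\Sym^{d-w}W\otimes\cO(w+e)$ tensored with the part of weight $w$ of the complex that computes $H^*(\mathbf{G}_a,\kk)$. Since $w+e\geq-g$, the line bundle $\cO(w+e)$ has no higher cohomology. Thus the $i$th hypercohomology of this quotient is
\begin{equation*}
\Sym^{d-w}W\otimes H^0(\PP^g,\cO(w+e))\otimes\sH^i_w.
\end{equation*}
Part (a) now follows from Lemma \ref{additive group}(a). In (b) only $w=d$ contributes, and in (c) no $w$ does.
\end{proof}

\subsection{Vanishing}

Let $V=\kk^n$, and identify $P$ with $\Sym(V^{\oplus m})$. Let $\GG$ be the Grassmannian of rank $m$ quotients of $V$, with universal quotient $\cQ$ and $\cO(1)=\det\cQ$. Set $\cS=\Sym(\cQ^{\oplus m})$.

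For $1\leq r\leq m$, let $\Fl_r$ be the variety of flags of quotients $V\twoheadrightarrow\cQ_r\twoheadrightarrow\dots\twoheadrightarrow\cQ_1\twoheadrightarrow\cQ_0=0$, where $\cQ_j$ has rank $j$. We let $\Fl_0$ be a point. Let $\cR_r$ be the kernel of $V\to\cQ_r$, let $\cL_j$ be the kernel of $\cQ_j\to\cQ_{j-1}$, and write $\cL^\alpha=\bigotimes_j\cL_j^{\alpha_j}$ for $\alpha\in\mathbb{Z}^r$. For a weakly decreasing sequence $\alpha$, we write $\Schur_\alpha$ for the Schur functor of highest weight $\alpha$. Thus $\Schur_{(a)}=\Sym^a$, and $\Schur_{\alpha+(1^m)}\cQ=(\Schur_\alpha\cQ)(1)$. We use the following facts, which hold in every characteristic.

\begin{enumerate}[label=(F\arabic*)]
\item If $\alpha\in\mathbb{Z}^m$ is weakly decreasing, then $H^q(\GG,\Schur_\alpha\cQ)\cong H^q(\Fl_m,\cL^\alpha)$. If $\nu$ and $\rho$ are partitions, then $\cL^\nu\otimes\Schur_\rho(\cR_r^*)$ has no higher cohomology on $\Fl_r$. Both statements follow from Kempf's vanishing theorem \cite[II.4.5]{Ja}.
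\item A tensor product of symmetric and exterior powers of a vector bundle has a filtration whose factors are Schur functors of the bundle, indexed by partitions \cite[II.4.21]{Ja}. In particular, this applies to each graded component of $\cS$.
\item For $w\geq1$, the divided power $D^w\mathcal{E}=(\Sym^w\mathcal{E}^*)^*$ of a vector bundle has a resolution $0\to D^w\mathcal{E}\to\mathcal{C}^0\to\dots\to\mathcal{C}^{w-1}\to0$ by direct sums of tensor products of exterior powers of $\mathcal{E}$. This is the part of degree $w$ of the bar complex of the Koszul algebra $\bigwedge\mathcal{E}$.
\end{enumerate}

\begin{lem}\label{duality}
For $d\geq0$ and $l\geq 0$, we have
\begin{equation*}
\Ext_P^{g+l}(P/I^{d+1},P)\cong H^{g+l-1}(\GG,\cS(-g-d)).
\end{equation*}
If $d\geq 1$ and $f$ is a maximal minor of $X$, then $f^*$ corresponds to the map $\cS(-g-d)\to\cS(-g-d+1)$ given by the matching Pl\"ucker coordinate.
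\end{lem}

\begin{proof}
The smooth variety $Y=\Spec_\GG\cS$ is the closure of the graph of the rational map from $\Spec P$ to $\GG$ defined by the maximal minors. So $Y\to\Spec P$ is the blowup of $I$. The ideal $I\cO_Y\cong\cS(1)$ is locally generated by a generic determinant, and hence it defines a prime divisor. For $t\geq1$, the ideal $H^0(Y,I^t\cO_Y)$ consists of the polynomials that vanish to order at least $t$ along this divisor, so it is $I$-primary. As $P_I$ is regular, it is the $t$th symbolic power of $I$, which equals $I^t$ by \cite[Corollary 9.18]{BV}. By (F1) and (F2), the sheaf $\cS(t)$ has no higher cohomology.

The canonical sheaf of $Y$ is $\cS\otimes\omega_\GG\otimes\det(\cQ^{\oplus m})=\cS(m-n)=\cS(1-g)$. Grothendieck duality for $Y\to\Spec P$ therefore gives
\begin{equation*}
\Ext^q_P(I^t,P)\cong H^q(\GG,\cS(1-g-t)).
\end{equation*}
Take $t=d+1$ and $q=g+l-1\geq1$. The last claim follows from the naturality of duality, applied to $\cS(d)\to\cS(d+1)$.
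\end{proof}

The map $\Fl_m\to\Fl_{m-1}$ is the $\PP^{g-1}$-bundle of rank one quotients of $\cR_{m-1}$, with $\cL_m$ as its tautological line bundle. Let $\alpha\in\mathbb{Z}^m$ be weakly decreasing. If $-g<\alpha_m<0$, then $\cL^\alpha$ has no cohomology on the fibers. If $\alpha_m=-g-w$ with $w\geq0$, then only the top direct image of $\cL_m^{\alpha_m}$ is nonzero, and it equals $D^w\cR_{m-1}^*\otimes\det\cR_{m-1}^*$. As $\det\cR_{m-1}^*\cong\cL_1\otimes\dots\otimes\cL_{m-1}$, we obtain, for all integers $l$,
\begin{equation}\label{push}
H^{g+l-1}(\GG,\Schur_\alpha\cQ)\cong H^l(\Fl_{m-1},\cL^\nu\otimes D^w\cR_{m-1}^*),
\end{equation}
where $\nu=(\alpha_1+1,\dots,\alpha_{m-1}+1)$.

\begin{thm}\label{vanishing}
If $d\geq0$ and $\max\{d,1\}\leq l<g-\epsilon(d)$, then $\Ext_P^{g+l}(P/I^{d+1},P)=0$.
\end{thm}

\begin{proof}
By Lemma \ref{duality} and (F2), it suffices to show that $H^{g+l-1}(\GG,\Schur_\alpha\cQ)=0$ whenever $\alpha$ is weakly decreasing and $\alpha_m\geq-g-d$. This follows from (F1) if $\alpha_m\geq0$, and we have just seen it for $-g<\alpha_m<0$. So let $\alpha_m=-g-w$ with $0\leq w\leq d$. We show that the right side of \eqref{push} is zero.

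\emph{Case 1}: $\nu_{m-1}\geq0$. Then $\nu$ is a partition. If $w=0$, we are done by (F1). If $w\geq1$, tensor the resolution (F3) of $D^w\cR_{m-1}^*$ with $\cL^\nu$. By (F1) and (F2), the resulting terms $\cL^\nu\otimes\mathcal{C}^j$ have no higher cohomology. The resolution has length $w-1<l$, so $H^l$ vanishes.

\emph{Case 2}: $\nu_{m-1}<0$. The map $\Fl_{m-1}\to\Fl_{m-2}$ is a $\PP^g$-bundle. On each fiber, $\cL^\nu\otimes D^w\cR_{m-1}^*$ restricts to $(D^w\cR^*)(\nu_{m-1})$, with $\cR$ as in Lemma \ref{projective space}. By Serre duality,
\begin{equation}\label{Serre}
H^j\big(\PP^g,(D^w\cR^*)(\nu_{m-1})\big)\cong H^{g-j}\big(\PP^g,(\Sym^w\cR)(-\nu_{m-1}-g-1)\big)^*.
\end{equation}
The twist on the right is at least $-g$. If $j\leq l$, then $g-j>\epsilon(d)\geq\epsilon(w)$, so this group is zero by Lemma \ref{projective space}(a). Hence the direct images on $\Fl_{m-2}$ vanish in degrees at most $l$, and the Leray spectral sequence shows that $H^l$ vanishes.
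\end{proof}

\subsection{Nonvanishing}

We now produce the class required by Theorem \ref{obstruction}, by reducing to the special case of two rows.

\begin{thm}\label{nonvanishing}
Let $d=\sigma+1-g$. There is a nonzero $\xi\in\Ext_P^{g+d}(P/I^{d+1},P)$ such that $f^*\xi=0$ for all $f\in I$.
\end{thm}

\begin{proof}
The classes killed by every $f^*$ form the kernel of the map whose components are the $f^*$ for $f$ in a finite generating set of $I$. This kernel commutes with flat base change. Let $\Delta$ be an $(m-2)$-minor of $X$, and let $X'$ be the Schur complement of the corresponding submatrix. Then $X'$ is a generic $2\times(g+1)$ matrix, the ring $P_\Delta$ is faithfully flat over $\kk[X']$, and $IP_\Delta=I_2(X')P_\Delta$. Thus we may assume that $m=2$.

In this case $\Fl_{m-1}=\PP^g$. For $w\geq0$ and $b\geq-g-w$, equations \eqref{push} and \eqref{Serre} give
\begin{equation}\label{two rows}
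H^{g+l-1}\big(\GG,\Schur_{(b,-g-w)}\cQ\big)\cong H^{g-l}\big(\PP^g,(\Sym^w\cR)(-b-g-2)\big)^*.
\end{equation}

Set $i=g-d$. By Lemma \ref{numerics}, we have $1\leq d\leq g-1$ and $\epsilon(d-1)\leq i\leq\epsilon(d)$. Choose $d_0$ as in Lemma \ref{additive group}(b), and consider
\begin{equation*}
\cF=\Sym^{d+d_0-2}\cQ\otimes\Sym^{d-d_0}\cQ,
\end{equation*}
which is a direct summand of $\cS$ as a sheaf on $\GG$. Multiplication by a Pl\"ucker coordinate maps $\cF(-g-d)$ into $\cF(-g-d+1)$. By Lemma \ref{duality}, it therefore suffices to prove that
\begin{equation}\label{goal}
H^{g+d-1}(\GG,\cF(-g-d))\neq0\quad\text{and}\quad H^{g+d-1}(\GG,\cF(-g-d+1))=0.
\end{equation}

Since $\cQ$ has rank two, for $a\geq c\geq1$ there is an exact sequence
\begin{equation*}
0\to(\Sym^{a-1}\cQ\otimes\Sym^{c-1}\cQ)(1)\to\Sym^a\cQ\otimes\Sym^c\cQ\to\Sym^{a+c}\cQ\to0.
\end{equation*}
Using it repeatedly, we get a filtration of $\cF(-g-d)$ with factors
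\begin{equation*}
\mathcal{E}_w=\Schur_{(w-2-g,\,-g-w)}\cQ,\qquad d_0\leq w\leq d,
\end{equation*}
in which $\mathcal{E}_{d_0}$ is a subbundle. By \eqref{two rows} and Lemma \ref{projective space}(b),
\begin{equation*}
H^{g+l-1}(\GG,\mathcal{E}_w)\cong H^{g-l}\big(\PP^g,(\Sym^w\cR)(-w)\big)^*\cong(\sH^{g-l}_w)^*.
\end{equation*}
Thus $H^{g+d-1}(\GG,\mathcal{E}_{d_0})\cong(\sH^i_{d_0})^*$ is nonzero, while $H^{g+d-2}(\GG,\mathcal{E}_w)\cong(\sH^{i+1}_w)^*$ is zero for $d_0<w\leq d$. So the first of these groups injects into $H^{g+d-1}(\GG,\cF(-g-d))$. This proves the first half of \eqref{goal}.

The factors of $\cF(-g-d+1)$ are $\mathcal{E}_w(1)=\Schur_{(w-1-g,\,-g-(w-1))}\cQ$. By \eqref{two rows}, their cohomology is dual to that of $(\Sym^{w-1}\cR)(-w-1)$. Since $w\leq g-1$, this cohomology vanishes by Lemma \ref{projective space}(c). This proves the second half.
\end{proof}

\section{Main Result}\label{Sec Main}

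We can now combine the two previous sections. Keep $\kk$, $X$, $P$ and $g$ as in Section \ref{Sec Powers}. Let $(R,\fm)$ be the localization of $P$ at its homogeneous maximal ideal, and let $I=I_m(X)R$. The ideal $I_{m-r+1}(X)$ is prime of height $r(g+r-1)$, and $I$ is perfect \cite[Theorems 2.5, 2.7 and 2.11]{BV}. In particular, $I_{m-1}(X)$ has height $2g+2$. Once an $(m-1)$-minor is inverted, $I$ is generated by $g$ elements. So \eqref{CI} holds for all $s\leq 2g+2$.

The following general position argument, in the style of \cite{AN} and \cite{U}, supplies residual intersections whose generators have arbitrarily high order. We write $\mu$ for the minimal number of generators of a module. Say that $a_1,\dots,a_j\in I$ is \emph{admissible} if
\begin{equation*}
\mu\big((I/(a_1,\dots,a_j))_\fp\big)\leq\max\{0,\height\fp-j+1\}
\end{equation*}
for all primes $\fp$ of height at most $2g+1$. The empty sequence is admissible. If $g\leq s\leq2g+2$, then an admissible sequence of $s$ elements of $\fm I$ defines an $s$-residual intersection.

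\begin{lem}\label{existence}
If $a_1,\dots,a_j$ is admissible and $N\geq1$, then there is an element $a_{j+1}\in\fm^NI$ such that $a_1,\dots,a_{j+1}$ is admissible.
\end{lem}

\begin{proof}
Let $M=I/(a_1,\dots,a_j)$, and consider the primes $\fp$ of height at most $2g+1$ with $\mu(M_\fp)=\height\fp-j+1>0$. Each of them is a minimal prime of a Fitting ideal of $M$, so there are finitely many, say $\fp_1,\dots,\fp_k$. It suffices to find an element of $\fm^NI$ that is a minimal generator of every $M_{\fp_i}$.

Order the primes so that none contains an earlier one. Suppose that $x\in I$ is a minimal generator at $\fp_1,\dots,\fp_{i-1}$ but not at $\fp_i$. Choose $y\in I$ that is a minimal generator at $\fp_i$, and choose $r\in\fp_1\cdots\fp_{i-1}$ outside $\fp_i$. Then $x+ry$ is a minimal generator at $\fp_1,\dots,\fp_i$. In this way we find an element of $I$ that works at all the $\fp_i$. None of these primes is $\fm$, so we can multiply it by an element of $\fm^N$ that avoids them all.
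\end{proof}

\mainResult

\begin{proof}
(1) By Lemma \ref{general position}, we may choose generators $\ua$ of $\fa$ in general position. For $1\leq t\leq s-g$ we have $t<g-\epsilon(t)$ by Lemma \ref{numerics}. So $\Ext^{g+t}(R/I^{t+1},R)=0$ by Theorem \ref{vanishing}. Theorem \ref{criterion} and Lemma \ref{inclusions} now give $\fa:I=\Lambda(\ua)=\sum_T(\fa_T:I)$.

(2) Since $\sigma+1\leq2g-1$, such residual intersections exist by Lemma \ref{existence}, and \eqref{CI} holds. Let $d=\sigma+1-g$. For $1\leq t\leq d-1$ we have $t<g-\epsilon(t)\leq g-\epsilon(t-1)$, so $\Ext^{g+t}(R/I^t,R)=0$ by Theorem \ref{vanishing}. The classes killed by all $f^*$ form a graded $P$-module. It is nonzero by Theorem \ref{nonvanishing}, and so it stays nonzero over $R$. Thus Theorem \ref{obstruction} applies to every $(\sigma+1)$-residual intersection.

(3) First suppose that $s\leq2g+2$. Choose an admissible sequence $\ua'=a_1,\dots,a_{\sigma+1}$ in $\fm I$. By the proof of (2), there is an element $h\in(\ua'):I$ that is not in $\Lambda(\ua')$. By Krull's intersection theorem, $h\notin\Lambda(\ua')+\fm^N$ for some $N\geq1$. Extend $\ua'$ to an admissible sequence $\ua=a_1,\dots,a_s$ by adding elements of $\fm^NI$. Then $J=(\ua):I$ is an $s$-residual intersection that contains $h$.

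Write $\ua$ in terms of the maximal minors of $X$, taking the coefficients of the added elements in $\fm^N$. Choose $u$ to factor through the resulting map from $K(\ua)$ to the Koszul complex on the minors. Then $u_g(e_T)\in\fm^NF_g$ whenever $T$ contains an index greater than $\sigma+1$. Hence $\Lambda(\ua)\subseteq\Lambda(\ua')+\fm^N$. So $h\notin\Lambda(\ua)$, and $J$ is not a sum of links.

Now suppose that $s>2g+2$, and let $\fp=I_{m-1}(X)R$. No $s$-residual intersection is contained in $\fp$, which has height $2g+2$. On the other hand, $\mu(I_\fp)=\binom{g+1}{2}>g$, so every link of $I$ is contained in $\fp$. Thus no $s$-residual intersection is a sum of links.
\end{proof}

\begin{cor}\label{explicit}
Let $J=(a_1,\dots,a_s):I$ be an $s$-residual intersection with $s\leq\sigma$. Then $J=(a_1,\dots,a_s)+I_1(u_g)$, and so $J$ is generated by $s+\binom{s}{g}\binom{n-1}{m-1}$ elements. If $p=0$ or $p\geq g$, then $J$ is generated by $a_1,\dots,a_s$ and the coefficients of the polynomials $f_T$ of Notation \ref{fT}.
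\end{cor}

\begin{proof}
Theorem \ref{criterion} applies to any sequence of $s$ generators, so $J=\Lambda(\ua)$ as in the proof of Theorem \ref{main result}(1). The last claim is Lemma \ref{generators of link}.
\end{proof}

Finally, we show that the matrix need not be generic. The closer $s$ is to $g$, the more degenerate the matrix may be. By convention, the unit ideal has infinite height.

\begin{thm}\label{nongeneric}
Let $R$ be any local Cohen-Macaulay ring containing $\kk$, and let $A$ be an $m\times n$ matrix over $R$ such that $I=I_m(A)$ has height $g=n-m+1$. Let $\delta\geq0$ be an integer such that
\begin{equation*}
\height I_{m-r+1}(A)\geq r(g+r-1)-\delta\quad\text{for }2\leq r\leq m.
\end{equation*}
If $s\geq g$ and $s+\epsilon(s-g)+\delta<2g$, then every $s$-residual intersection of $I$ is a sum of links.
\end{thm}

\begin{proof}
The ideal $I$ is perfect, and $\height I_{m-1}(A)\geq2g+2-\delta>s$. So \eqref{CI} holds. By Theorem \ref{criterion}, it suffices to show that $\Ext_R^{g+t}(R/I^{t+1},R)=0$ for $1\leq t\leq s-g$. Fix such a $t$. Regard $R$ as a $P$-algebra by $X\mapsto A$, write $I_X=I_m(X)\subseteq P$, and set $E^l=\Ext_P^l(P/I_X^{t+1},P)$.

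We claim that $\Tor^P_j(E^l,R)=0$ for all $l$ and all $j>\delta$. For $k\geq1$, the set of primes $\fq$ with $\pd E^l_\fq\geq k$ is closed and has codimension at least $k$. It is also stable under row and column operations, even after extending $\kk$. Hence it is either empty or of the form $V(I_{m-r+1}(X))$ with $r(g+r-1)\geq k$. By our hypothesis on the heights, it follows that
\begin{equation*}
\pd E^l_{\fq}\leq\depth R_\fp+\delta
\end{equation*}
whenever $\fp$ is a prime of $R$ and $\fq$ is its contraction to $P$. Suppose that the claim fails, and let $\fp$ be minimal in the support of $\bigoplus_{j>\delta}\Tor^P_j(E^l,R)$. Let $C$ be the minimal free resolution of $E^l_\fq$. The complex of free modules $C_{\geq\delta}\otimes R_\fp$ has length at most $\depth R_\fp$, and its homology in degrees greater than $\delta$ has finite length. By the acyclicity lemma this homology is zero, which is a contradiction. This proves the claim.

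Let $G$ be a finite free resolution of $P/I_X^{t+1}$ over $P$. The module $H^{g+t}(\Hom_P(G,R))$ has a filtration by subquotients of the modules $\Tor^P_j(E^{g+t+j},R)$ with $j\geq0$. These vanish for $j>\delta$ by the claim. They vanish for $j\leq\delta$ by Theorem \ref{vanishing}, since then $t\leq t+j<g-\epsilon(t)$. So $H^{g+t}(\Hom_P(G,R))=0$.

It remains to identify this module. We have $H_0(G\otimes_PR)=R/I^{t+1}$. At a prime of $R$ that does not contain $I_{m-1}(A)$, the ideal $I_X$ is locally either the unit ideal or generated by a regular sequence that remains regular on $R$. In both cases $G\otimes_PR$ is acyclic there. So the higher homology of $G\otimes_PR$ is supported in height greater than $s$. As $g+t\leq s$, we conclude that
\begin{equation*}
\Ext_R^{g+t}(R/I^{t+1},R)\cong H^{g+t}(\Hom_P(G,R))=0.\qedhere
\end{equation*}
\end{proof}

For example, let $A$ be a $2\times n$ matrix with entries in the maximal ideal of a local Cohen-Macaulay ring containing a field. If $\height I_2(A)=n-1$ and $\height I_1(A)\geq n+4$, then every $n$-residual intersection of $I_2(A)$ is a sum of links.

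\end{document}
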